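\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\la}{\lessapprox}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of weak null quasilinear waves]{A short proof of the Deng--Pusateri asymptotics\\ for weak null quasilinear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Pusateri derived an asymptotic system for the Fourier profile of small solutions of $-\partial_t^2u+(1+u)\Delta u=0$ in $3+1$ dimensions. They also showed that near the light cone these solutions follow an exact solution of H\"ormander's asymptotic equation. We give short physical space proofs of both theorems from the same a priori bounds. The error estimates improve, and some misprints in the statements are corrected. The first proof uses the Radon transform and integration by parts in one angle. The second uses two linear transport equations.
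\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of small solutions of
\begin{equation}\label{eq}
-\partial_t^2u+(1+u)\Delta u=0,\qquad (t,x)\in[0,\infty)\times\R^3.
\end{equation}

\subsubsection*{Background}
Equation \eqref{eq} violates the null condition, but satisfies the weak null condition of Lindblad and Rodnianski \cite{LR}. Indeed, the ansatz $u\approx 2|x|^{-1}U(s,q,x/|x|)$, with $s=\log t$ and $q=|x|-t$, leads to H\"ormander's asymptotic equation \cite{Ho}
\begin{equation}\label{asym}
\partial_s\partial_qU+U\,\partial_q^2U=0,
\end{equation}
whose solutions are global. Small data global existence for \eqref{eq} is due to Lindblad \cite{Li1} for radial data and to Alinhac \cite{Al} in general. Lindblad \cite{Li2} then treated all equations $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$.

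Starting from the bounds of \cite{Li2}, Deng and Pusateri \cite{DP} proved two theorems. The first is an asymptotic system for the Fourier transform of the profile of $u$. The second, deduced from the first, says that near the light cone $u$ is described by an exact solution of \eqref{asym}. Their proof is a space-time resonance analysis of about thirty-five pages. It uses dyadic decompositions in space and frequency, an iterative improvement of the a priori bounds, and a separate study of each type of bilinear interaction.

For compactly supported data, Yu \cite{Yu1} later obtained sharper asymptotics near the cone, for all the equations of \cite{Li2}. That proof constructs a global optical function and controls it through the Raychaudhuri equation and a null frame. It does not address the Fourier profile. The interior of the cone is studied on this basis in \cite{Yu2,LOY}. A related cubic equation in two space dimensions is treated in \cite{Yu3} with an approximate optical function.

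\subsubsection*{Results and methods}
We reprove both theorems of \cite{DP}, from the same hypotheses and with better exponents; see Theorems \ref{th1} and \ref{th2}. The statements printed in \cite{DP} need corrections to some signs, constants and cutoffs. These are listed in Subsection \ref{ssStat}, and it is the corrected statements that we prove. The two proofs are independent of each other. They use no dyadic decomposition, no bilinear oscillatory integral and no eikonal equation.

The tools have well known sources. For the first theorem we use the translation representation of Lax and Phillips \cite{LP}, which for free waves gives Friedlander's radiation field \cite{Fr}. Katayama \cite{Ka} applied it to nonlinear waves, and the associated plane wave formula \eqref{inv} is used for \eqref{eq} in \cite{Yu2,LOY}. For the second theorem we integrate $(\partial_r-\partial_t)(ru)$ along radial characteristics, as in \cite{Li1,Li2}. We then use that, for \eqref{asym}, $U_q$ is constant along characteristics and is the logarithmic rate at which they separate. This fact also underlies \cite[Proposition 5.2]{DP} and the reduced system of \cite{Yu1}.

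The simplification comes from two observations. First, near the cone $ru$ differs from its translation representation by a function that is almost independent of $q$, and the asymptotic system, including its phase correction, can be read off from this. Second, a cutoff of $ru/2$ is turned into an exact solution of \eqref{asym} by a change of the variable $q$ that is close to the identity.

\subsubsection*{Organization of the paper}
Section \ref{secSet} contains the hypotheses and the statements, and Section \ref{secPre} three elementary lemmas. Theorem \ref{th1} is proved in Section \ref{sec1} and Theorem \ref{th2} in Section \ref{sec2}. All references to \cite{DP} are to the arXiv version.

\section{Set up and statements}\label{secSet}

\subsection{Notation}
We write $x=r\theta$ with $\theta\in\Sp$, and
\[
q=r-t,\qquad \partial=(\partial_t,\nabla),\qquad L=\partial_t+\partial_r,\qquad S=t\partial_t+x\cdot\nabla .
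\]
The rotation fields are $\Omega=(x_i\partial_j-x_j\partial_i)_{i<j}$, and $\Delta_\theta$ is the sum of their squares. For a function of $x$, respectively of $(q,\theta)$, we set
\[
|G|_n=\sum_{|\alpha|+|\beta|\le n}|\nabla^\alpha\Omega^\beta G|,\qquad\text{respectively}\qquad |G|_n=\sum_{j+|\beta|\le n}|\partial_q^j\Omega^\beta G| .
\]
The two are comparable where $r\geq1/2$. For a function of $\theta$ and a frequency $\rho$, or of $\theta$ alone, $|G|_n$ involves only $\Omega$.

The Fourier transform on $\R^d$ is $\wh G(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}G\dd x$. For functions of $(q,\theta)$ it is taken in $q$. The function $\varphi$ is a smooth radial cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$.

Constants are independent of $\e$, which is always taken small enough, and all estimates are uniform in $\theta$. Let $\lambda=3+t+|q|$, so that $\lambda\approx1+t+r$ when $q=r-t$. We write
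\[
A\la B\qquad\text{if}\qquad A\le C\,(\lambda^{\e}\log\lambda)^C\,B .
\]
If neither $x$ nor $q$ is a free variable of the inequality, then $\lambda$ means $3+t$.

\subsection{The solution and its profile}
Fix integers $N_1\geq0$ and $N\ge N_1+21$, and real Schwartz functions $u_0,u_1$. Let $u$ be a global smooth solution of \eqref{eq} with $(u,\partial_tu)|_{t=0}=(\e u_0,\e u_1)$, such that
\begin{align}
\big\||\partial u|_N\big\|_{L^2_x}+\big\||S\partial u|_N\big\|_{L^2_x}&\lesssim\e(1+t)^{C\e},\label{A1}\\
|u|_N+\jb q^2|\Delta u|_N&\lesssim\e(1+t)^{-1+C\e}\jb q^{C\e}.\label{A2}
\end{align}
These are exactly the a priori bounds (3.1)--(3.2) of \cite{DP}. They come from Lindblad's existence theorem \cite[Theorem 1.1]{Li2}, which is proved for compactly supported data and followed there by a remark on decaying data. As in \cite{DP}, we take them as given. Apart from standard local theory, nothing else about \eqref{eq} is quoted.

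The profile of $u$ is $f=e^{it|\nabla|}(\partial_t-i|\nabla|)u$. Set $F_\theta(t,\rho)=\wh f(t,\rho\theta)$ for $\rho\ge0$, and $F_\theta(t,\rho)=\overline{F_\theta(t,-\rho)}$ for $\rho<0$. Since $u$ is real and solves \eqref{eq}, for all $\rho\in\R$ we have
\begin{equation}\label{duh}
F_\theta(t,\rho)=e^{it\rho}\big(\wh{\partial_tu}-i\rho\,\wh u\big)(t,\rho\theta),\qquad
\partial_tF_\theta(t,\rho)=e^{it\rho}\,\wh g(t,\rho\theta),\qquad g:=u\Delta u .
\end{equation}

\subsection{Acceptable remainders}
The following norm is equivalent to the $X$ norm of \cite{DP}:
\[
\|G\|_X=\sup_{\rho\neq0,\ \theta\in\Sp}|\rho|\jb\rho^{15}|G(\rho,\theta)|_{N_1}.
\]

\begin{definition}
Fix $0<\gamma<1/8$. A function $\mathcal R(t,\rho,\theta)$, $t\geq1$, is an acceptable remainder if $\mathcal R=R_1+\partial_tR_2$ with $\|R_1(t)\|_X\lesssim\e^2t^{-1-\gamma}$ and $\|R_2(t)\|_X\lesssim\e^2t^{-\gamma}$.
\end{definition}

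\subsection{The main results}\label{ssStat}

\begin{theorem}[The asymptotic system]\label{th1}
Let $u$ be as above, let $\zeta=\varphi(\jb t^{7/8}\rho)$, and define
\begin{align*}
h_\theta(t,\rho)&=\int_0^\infty\!\!\int_{\Sp}e^{it\rho(1-\theta\cdot\phi)}|F_\phi(t,\sigma)|^2\sigma^2\dd\phi\dd\sigma,\\
H_\theta(t,\rho)&=\varphi(2^{10}\jb t^{7/8}\rho)\int_0^th_\theta(\tau,\rho)\dd\tau,\\
B_\theta(t)&=\frac1{32\pi^3}\,\mathrm{Im}\int_0^\infty\!\!\int_{\Sp}e^{-it\sigma(1-\theta\cdot\phi)}H_\phi(t,\sigma)\,\sigma\dd\phi\dd\sigma,\\
C_\theta(t)&=B_\theta(t)+\frac1{32\pi^2t}\int_\R H_\theta(t,\sigma)\dd\sigma .
\end{align*}
Then there is an acceptable remainder $\mathcal R$ such that, for $t\ge1$,
\begin{equation}\label{sys}
\partial_tF_\theta=-\frac{\zeta\,h_\theta}{2(2\pi)^{3/2}}-i\rho\,C_\theta F_\theta
+\frac{1-\zeta}{4i(2\pi)^{1/2}\,t}\int_\R\frac{(\rho-\sigma)^2}{\rho}F_\theta(t,\rho-\sigma)F_\theta(t,\sigma)\dd\sigma+\mathcal R .
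\end{equation}
\end{theorem}

\begin{theorem}[Asymptotics near the light cone]\label{th2}
Let $u$ be as above and fix $\delta>0$. There is a solution $\wt U(s,q,\theta)$ of \eqref{asym} on $[0,\infty)\times\R\times\Sp$ with
\begin{equation}\label{th2a}
\big\||\partial_q\wt U|_{N-3}\big\|_{L^2_q\cap L^\infty_q}\lesssim\e e^{C\e s},
\end{equation}
such that $\wt u(t,x):=2r^{-1}\wt U(\log t,r-t,\theta)$ satisfies, for $t\ge1$ and $|r-t|\le t/4$,
\begin{equation}\label{th2b}
|\partial(u-\wt u)|_{N-4}+\jb{r-t}^{-1}|u-\wt u|_{N-4}\lesssim\e\,t^{-2+\delta}.
\end{equation}
\end{theorem}

We compare these with Theorems 2.2 and 2.3 of \cite{DP}.

\begin{itemize}
\item[-] The parameters there are $N=1350$, $N_1=450$ and $\gamma=1/90$, and they are allowed here. The light cone estimate there has the error $\e t^{-1-\gamma/30}$ in the region $|r-t|\lesssim t^{\gamma/10}$. It permits a shift $D_\theta(t)=O(\e t^{C\e})$ in the variable $q$. Theorem \ref{th2} gives it with $D_\theta=0$.

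\item[-] The amplitude of $\wt u$ is printed in \cite{DP} as $2(2\pi)^{1/2}$. The ansatz $u\approx cU/r$ gives $2U_{sq}+cUU_{qq}=0$, so the amplitude that goes with \eqref{asym} is $2$.

\item[-] The factor $1-\zeta$ in \eqref{sys} corresponds to the cutoff in \cite[Lemma 4.4]{DP}, but is missing from the theorem printed there. It cannot be omitted. Otherwise we could multiply by $\rho$, integrate in $t$ and $\theta$, and let $\rho\to0$, to get $\int_1^Tt^{-1}\|\partial u\|_{L^2}^2\dd t\lesssim\e^2$ for all $T$. For nonzero data, letting $\e\to0$ would give $\log T\lesssim1$.

\item[-] The sign of the $h_\theta$ term, the range $\sigma>0$ in $h_\theta$, and the formula for $B_\theta$ are those produced by the proofs of \cite[Lemmas 4.2 and 4.3]{DP}. They differ from the printed theorem, whose $B_\theta$ is the real part of a purely imaginary number. Finally, the second term of $C_\theta$ is printed there with a minus sign and a repeated cutoff. All of these coefficients are computed in Section \ref{sec1}.
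\end{itemize}

\subsection{Ideas of the proofs}
Throughout the paper $w=ru$.

\smallskip
\noindent{\it Step 1: The profile in physical space.} Let $K$ be the inverse Fourier transform of $F/2$ in $\rho$, and let primes denote $\partial_q$. Then $\partial_tK$ is a Radon transform of $g$, and integration in time gives $|K'|\la\e/\jb q$. Radon inversion then shows that $w\approx K+\Gamma$ near the cone, with $\Gamma$ independent of $q$.

\smallskip
\noindent{\it Step 2: The system.} It follows that $r^2g\approx ww_{rr}\approx KK''+\Gamma K''$. In \eqref{duh}, the term $KK''$ gives the convolution at high frequencies and $h_\theta$ at low frequencies. The term $\Gamma K''$ gives the phase correction, with $C_\theta\approx\Gamma/(2t)$.

\smallskip
\noindent{\it Step 3: The exact solution.} A cutoff $U$ of $w/2$ solves \eqref{asym} up to errors of size about $e^{-s}$. We remove them by integrating twice from $s=\infty$ along $\partial_s+U\partial_q$.

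\section{Preliminary bounds}\label{secPre}

\subsection{Consequences of the a priori bounds}

\begin{lemma}\label{lemExt}
The functions $u(t)$ and $\partial_tu(t)$ are Schwartz, locally uniformly in $t$, and
\begin{equation}\label{glob}
|u|_N+\jb q^2|\Delta u|_N\lesssim\e\lambda^{-1+C\e},\qquad |g|_N\lesssim\e^2\lambda^{-2+C\e}\jb q^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\le2t+1$ the bounds follow from \eqref{A2}. At a point with $r=a\geq2t+1$ we use finite speed of propagation. Let $v$ solve \eqref{eq} with the data of $u$ multiplied by $1-\varphi(8x/a)$. Every Sobolev norm of these data is $O(\e a^{-j})$, for every $j$. As long as $|v|\le1/2$ we have the standard inequalities
\[
\|\partial v(\tau)\|_{H^k}\lesssim_k\|\partial v(0)\|_{H^k}\exp\Big(C_k\int_0^\tau\|\partial v\|_{L^\infty}\Big),\qquad
\|v\|_{L^\infty}+\|\partial v\|_{L^\infty}\lesssim\|\partial v\|_{H^2}.
\]
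By continuity, $v$ exists for $0\le\tau\le a$, and $v$, $\partial_tv$ and all their spatial derivatives are $O(\e a^{-j})$. The speed $\sqrt{1+v}$ is less than $5/4$, so $u=v$ for $|x|\ge a/4+5\tau/4$. This region contains a neighborhood of our point. Each rotation field costs only a factor $a$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemW}
For $t\ge1$ and $r\ge t/2$,
\begin{equation}\label{wb}
|w|_{N-2}+\jb q|w_r|_{N-2}+\jb q^2|w_{rr}|_{N-2}+\lambda|Lw|_{N-2}\lesssim\e\lambda^{C\e}.
\end{equation}
\end{lemma}

\begin{proof}
Here $r\approx\lambda$. We have
\begin{equation}\label{weq}
w_{rr}=r\Delta u-r^{-1}\Delta_\theta u,\qquad
w_{tt}-w_{rr}=rg+r^{-1}\Delta_\theta u=uw_{rr}+(1+u)r^{-1}\Delta_\theta u .
\end{equation}
The bounds for $w$ and $w_{rr}$ follow from \eqref{glob}. The bound for $w_r$ follows from these two by Taylor's formula on $[r,r+\jb q/2]$.

For $Lw$, integrate $(\partial_t-\partial_r)Lw=w_{tt}-w_{rr}$ along the incoming ray $(\tau,(t+r-\tau)\theta)$, $0\le\tau\le t$. The radius is comparable to $\lambda$ on this ray, and the data contribute $O(\e/\lambda)$. Hence, by \eqref{glob},
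\[
|Lw|_{N-2}\lesssim\frac\e\lambda+\e\lambda^{C\e}\int_0^t\Big(\frac1{\lambda\jb{t+r-2\tau}^2}+\frac1{\lambda^2}\Big)\dd\tau\lesssim\e\lambda^{-1+C\e}.\qedhere
\]
\end{proof}

\subsection{Circular means}
For a function $b$ on $\Sp$ and $\mu\in[-1,1]$, let $M_\mu[b](\theta)$ be the mean of $b$ over the circle $\{\phi:\theta\cdot\phi=\mu\}$. Write $M'_\mu=\partial_\mu M_\mu$. These operators commute with $\Omega$. Also $M_{\pm1}[b](\theta)=b(\pm\theta)$, and $\int_{\Sp}b\dd\phi=2\pi\int_{-1}^1M_\mu[b](\theta)\dd\mu$. The first bound below is a case of Whitney's observation on even functions \cite{Wh}.

\begin{lemma}\label{lemM}
For $j\le2$ we have $|\partial_\mu^jM_\mu[b]|\lesssim\|b\|_{C^{2j}}$. Moreover, for real $a\ne0$,
\begin{equation}\label{sph}
\int_{\Sp}e^{-ia\theta\cdot\phi}b(\phi)\dd\phi=\frac{2\pi i}{a}\big[e^{-ia}b(\theta)-e^{ia}b(-\theta)\big]+O\big(a^{-2}\|b\|_{C^4}\big).
\end{equation}
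\end{lemma}

\begin{proof}
The function $m(\alpha)=M_{\cos\alpha}[b](\theta)$ is the mean of $b(\theta\cos\alpha+\nu\sin\alpha)$ over unit vectors $\nu\perp\theta$. It is even and $2\pi$-periodic, and $\|m\|_{C^k}\lesssim\|b\|_{C^k}$. In particular $m'$ vanishes at the zeros of $\sin\alpha$. So $\partial_\mu m=-m'/\sin\alpha$ is again even and periodic, with $C^{k-2}$ norm $\lesssim\|m\|_{C^k}$. Applying this once or twice gives the first claim. The integral in \eqref{sph} equals $2\pi\int_{-1}^1e^{-ia\mu}M_\mu[b](\theta)\dd\mu$, and we integrate by parts twice.
\end{proof}

\section{Proof of Theorem \ref{th1}: The Asymptotic System}\label{sec1}

\subsection{The profile in physical space}
Define $K=K_\theta(t,q)$, $q\in\R$, by $\wh K=F/2$. By \eqref{duh} and Lemma \ref{lemExt}, $K$ is real and Schwartz in $q$. We write $K'=\partial_qK$. Time derivatives of $K$, and of the function $P$ below, are taken at fixed $q$.

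\begin{lemma}\label{lemK}
For $t\ge0$ and $q\in\R$,
\begin{gather}
|\partial_tK|_{N-2}\la\frac{\e^2}\lambda,\qquad
|\partial_tK'|_{N-2}\la\frac{\e^2}\lambda\Big(\frac1\lambda+\frac1{\jb q^2}+\frac1{\jb{q+2t}^2}\Big),\label{Kt}\\
\sup_q|K|_{N-2}\la\e,\qquad |K'|_{N-2}\la\frac\e{\jb q},\qquad
\big\|\jb q|K''|_{N-3}\big\|_{L^2_q}\la\e.\label{Kb}
\end{gather}
\end{lemma}

\begin{proof}
Let $p=t+q$. By \eqref{duh} and Fourier inversion in $\rho$, the function $4\pi\partial_tK_\theta$ is the integral of $g$ over the plane $x\cdot\theta=p$. In polar coordinates this gives
\[
\partial_tK=\frac12\int_{|p|}^\infty M_{p/r}[g(t,r\,\cdot)]\,r\dd r,\qquad
\partial_tK'=-\frac p2\,g(t,p\theta)+\frac12\int_{|p|}^\infty M'_{p/r}[g(t,r\,\cdot)]\dd r .
\]
Applying $\Omega$ or $\partial_q$ to the plane integral replaces $g$ by $\Omega g$ or $\theta\cdot\nabla g$. Moreover $1+t+|p|\approx\lambda$, and $|p|-t$ is either $q$ or $-(q+2t)$. So \eqref{Kt} follows from \eqref{glob} and Lemma \ref{lemM}. Since $K(0)$ is $\e$ times a fixed Schwartz function, integrating \eqref{Kt} in time gives the first two bounds in \eqref{Kb}.

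For the third, write $\wh f=e^{it|\xi|}(\wh{\partial_tu}-|\xi|^{-1}\xi\cdot\wh{\nabla u})$. These multipliers are invariant under $(t,\xi)\mapsto(at,\xi/a)$, $a>0$, so they commute with $S$. Thus $|f|_N$ and $|Sf|_N$ have $L^2$ norms $\la\e$, by \eqref{A1}. So does $|t\partial_tf|_N$, by \eqref{glob}, because $\partial_tf=e^{it|\nabla|}g$. Hence so does $|x\cdot\nabla f|_N$. By Plancherel's theorem in polar coordinates,
\[
\big\|\jb\rho^j\Omega^\beta(\rho F)\big\|_{L^2(\R\times\Sp)}+\big\|\jb\rho^j\Omega^\beta(\rho^2\partial_\rho F)\big\|_{L^2(\R\times\Sp)}\la\e,\qquad j+|\beta|\le N .
\]
This bounds $|K'|_N$ and $|qK''|_N$, and therefore $\jb q|K''|_{N-1}$, in $L^2(\R\times\Sp)$. Sobolev embedding on $\Sp$ finishes the proof.
\end{proof}

\subsection{Comparison of the solution with its profile}
The solution is recovered from $K$ by
\begin{equation}\label{inv}
u(t,x)=\frac1{2\pi}\int_{\Sp}K'_\phi(t,x\cdot\phi-t)\dd\phi .
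\end{equation}
Indeed, by \eqref{duh} the right side is $\frac12(2\pi)^{-3/2}\int_{\Sp}\int_\R e^{i\rho x\cdot\phi}(i\rho\,\wh{\partial_tu}+\rho^2\wh u)(t,\rho\phi)\dd\rho\dd\phi$. The first term is odd under $(\rho,\phi)\mapsto(-\rho,-\phi)$, and the second integrates to $u$.

Fix $t\geq 1$. For a smooth function $k_\theta(q)$ define
\begin{equation}\label{Lam1}
\Lambda_r[k](\theta)=\frac r{2\pi}\int_{\Sp}k'_\phi(r\theta\cdot\phi-t)\dd\phi-k_\theta(r-t).
\end{equation}
The first term is $r\int_{-1}^1M_\mu[k'(r\mu-t)](\theta)\dd\mu$. One integration by parts in $\mu$ gives
\begin{equation}\label{Lam2}
\Lambda_r[k](\theta)=-k_{-\theta}(-r-t)-\int_{-1}^1M'_\mu[k(r\mu-t)](\theta)\dd\mu .
\end{equation}
By \eqref{inv}, $w(t,r\theta)-K_\theta(t,r-t)=\Lambda_r[K](\theta)$. We set
\[
\Gamma_\theta(t)=\Lambda_t[K](\theta)=w(t,t\theta)-K_\theta(t,0),\qquad P=(K+\Gamma)K'' .
\]

\begin{lemma}\label{lemP}
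Let $t\ge1$, $n=N-5$ and $Q=t^{2/3}/2$. Then
\begin{gather}
|\Gamma|_n\la\e,\qquad \big\||P|_n\big\|_{L^1_q}+t\,\big\||\partial_tP|_n\big\|_{L^1_q}\la\e^2,\label{P1}\\
\int_{|q|\le Q}\big(|r^2g-P|_n+|trg-P|_n\big)\dd q+\int_{|q|\ge Q}|P|_n\dd q\la\e^2t^{-1/3}.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\partial_t\Gamma=(Lw-\partial_tK)|_{q=0}$. So Lemmas \ref{lemW} and \ref{lemK} give $|\Gamma|_n+t|\partial_t\Gamma|_n\la\e$. By \eqref{Kt}, $|\partial_tK''|_n$ has $L^1_q$ norm $\la\e^2/t$. By \eqref{Kb} and the Cauchy--Schwarz inequality, $|K''|_n$ has integral $\la\e$ over $\R$, and $\la\e Q^{-1/2}$ over $|q|\ge Q$. This proves \eqref{P1} and bounds the last integral in \eqref{P2}.

Now let $|q|\le t/2$. Differentiating \eqref{Lam2} in $r$ and using the decay of $K'$, we obtain the key estimate
\[
|w_r-K'|_{N-4}\la\frac\e t+\int_{-1}^1\frac{\e\dd\mu}{\jb{r\mu-t}}\la\frac\e t .
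\]
Hence $|w_{rr}-K''|_n\la\e/t$, and $|w-K-\Gamma|_n\la\e\jb q/t$ by integration from $q=0$. By \eqref{weq},
\[
r^2g-P=(w-K-\Gamma)\,w_{rr}+(K+\Gamma)(w_{rr}-K'')+u\,\Delta_\theta u ,
\]
so $|r^2g-P|_n\la\e^2/t$. Also $|r^2g-trg|_n=|qrg|_n\la\e^2/t$ by \eqref{glob}. Integrating over $|q|\le Q$ proves \eqref{P2}.
\end{proof}

\subsection{Low and high frequencies}

\begin{lemma}\label{lemF}
For $t\ge0$ and $\rho\in\R$,
\begin{equation}\label{lo}
\Big|\partial_tF_\theta+\frac{h_\theta}{2(2\pi)^{3/2}}\Big|_{N_1+2}\la\e^2\big(|\rho|^{1/2}+\jb t^{-1/3}\big).
\end{equation}
For $t\ge1$ and $\rho\ne0$,
\begin{equation}\label{hi}
|\rho|\jb\rho^{16}\Big|\partial_tF_\theta-\frac i{t\rho}\Big[\wh P_\theta(t,\rho)-e^{2it\rho}\wh P_{-\theta}(t,-\rho)\Big]\Big|_{N_1}\la\e^2\Big(t^{-4/3}+\frac1{t^2|\rho|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The integral operators below commute with rotations, so $\Omega$ falls only on $g$, $K$ and $P$. By Plancherel's theorem,
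\begin{equation}\label{mass}
\int_\R P_\phi\dd q=-\int_\R(K'_\phi)^2\dd q=-\frac12\int_0^\infty|F_\phi(t,\sigma)|^2\sigma^2\dd\sigma ,
\end{equation}
and the second equality holds for all $t\geq0$. In polar coordinates, \eqref{duh} reads
\[
\partial_tF_\theta=(2\pi)^{-3/2}\int_{\Sp}e^{it\rho(1-\theta\cdot\phi)}\int_0^\infty e^{-i\rho q\,\theta\cdot\phi}\,r^2g(t,r\phi)\dd r\dd\phi .
\]
For $t\le1$ both terms in \eqref{lo} are $O(\e^2)$, by \eqref{glob} and \eqref{Kb}. Let $t\ge1$, and recall that $(r^2+tr)|g|_N\la\e^2\jb q^{-2}$. Replacing $e^{-i\rho q\theta\cdot\phi}=1+O(|\rho q|^{1/2})$ by $1$ costs $\la\e^2|\rho|^{1/2}$. Replacing $\int r^2g\dd r$ by $\int P\dd q$ then costs $\la\e^2(t^{-1/3}+Q^{-1})$, by \eqref{P2}. Together with \eqref{mass}, this proves \eqref{lo}.

For \eqref{hi}, let $|\beta|\le N_1$, $g^*=\Omega^\beta(1-\Delta)^8g$ and $P^*=\Omega^\beta(1-\partial_q^2)^8P$. Then $\jb\rho^{16}\Omega^\beta\partial_tF_\theta=e^{it\rho}\wh{g^*}(t,\rho\theta)$. By \eqref{sph} with $a=\rho r$, this equals
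\[
\frac{i}{(2\pi)^{1/2}t\rho}\int_0^\infty\Big[e^{-i\rho q}\,trg^*(t,r\theta)-e^{2it\rho}e^{i\rho q}\,trg^*(t,-r\theta)\Big]\dd r
+O\Big(\frac1{\rho^2}\int_0^\infty\sup_{|x|=r}|g|_N\dd r\Big).
\]
The error term is $\la\e^2(t\rho)^{-2}$. It remains to see that $trg^*$, extended by zero to $r<0$, differs from $P^*$ by $\la\e^2t^{-1/3}$ in $L^1_q$. On $|q|\ge Q$ each of the two is that small. On $|q|\le Q$ we write
\[
trg^*=\Omega^\beta(1-\partial_r^2-r^{-2}\Delta_\theta)^8(trg).
\]
The terms containing $r^{-2}\Delta_\theta$ are $\la\e^2t^{-2}\jb q^{-2}$. The remaining term is handled by \eqref{P2}, since $N_1+16\le n$.
\end{proof}

\subsection{The phase correction}

\begin{lemma}\label{lemC}
For $t\ge1$ we have $|\Gamma_\theta-2tC_\theta|_{N_1}\la\e t^{-1/8}$.
\end{lemma}

\begin{proof}
Let $\ell=2^{10}\jb t^{7/8}$. Define $K^\flat$ and $J$ by
\[
\wh{K^\flat}=\tfrac12\varphi(\ell\rho)F,\qquad \wh J=-\tfrac14(2\pi)^{-3/2}H .
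\]
Since $H_\theta(t,-\sigma)=\overline{H_\theta(t,\sigma)}$, we have
\[
J_\theta(0)=-\frac1{16\pi^2}\int_\R H_\theta\dd\sigma,\qquad
J'_\phi(q)=\frac1{8\pi^2}\,\mathrm{Im}\int_0^\infty e^{i\sigma q}H_\phi\,\sigma\dd\sigma .
\]
So \eqref{Lam1} gives exactly $\Lambda_t[J]=2tC_\theta$, and hence
\[
\Gamma_\theta-2tC_\theta=\Lambda_t[K^\flat-J]+\Lambda_t[K-K^\flat].
\]
We estimate both terms by \eqref{Lam2} and Lemma \ref{lemM}. For the first, integrate \eqref{lo} over $[0,t]$ and over $|\rho|\le2/\ell$. As $|F(0)|_{N_1+2}\lesssim\e$, this gives
\[
|\Lambda_t[K^\flat-J]|_{N_1}\lesssim\sup_{q,\theta}|K^\flat-J|_{N_1+2}\la\frac\e\ell\big(1+t\ell^{-1/2}+t^{2/3}\big)\lesssim\e t^{-5/24}.
\]

For the second, write $K^\flat(q)=\int\psi(y)K(q-\ell y)\dd y$, where $\psi$ is a fixed Schwartz function with integral $1$. For $|q|\le2t$, \eqref{Kb} gives
\[
|K(q)-K(q-\ell y)|_{N-2}\la\e\min(1,\ell|y|/|q|).
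\]
Here we used the bound on $K'$ if $\ell|y|\le|q|/2$, and the bound on $K$ otherwise. Thus $|K-K^\flat|_{N-2}\la\e\min(1,\ell/|q|)$ for such $q$, and
\[
|\Lambda_t[K-K^\flat]|_{N_1}\la\frac{\e\ell}t+\e\int_{-1}^1\min\Big(1,\frac\ell{t(1-\mu)}\Big)\dd\mu\la\e t^{-1/8}.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Let $t\geq1$. Apply \eqref{lo} to $\zeta\partial_tF$, where $|\rho|\lesssim t^{-7/8}$. Apply \eqref{hi} to $(1-\zeta)\partial_tF$, where $|\rho|\gtrsim t^{-7/8}$. We obtain
\[
\partial_tF_\theta=-\frac{\zeta h_\theta}{2(2\pi)^{3/2}}+\frac{i(1-\zeta)}{t\rho}\wh P_\theta(t,\rho)+2i\rho\,e^{2it\rho}Z+R,\qquad
Z:=-\frac{1-\zeta}{2t\rho^2}\,\wh P_{-\theta}(t,-\rho),
\]
with $\|R\|_X\la\e^2t^{-9/8}$. By \eqref{P1} and $|\partial_t\zeta|\lesssim1/t$, we have $\|Z\|_X+t\|\partial_tZ\|_X\la\e^2t^{-1/8}$. Since $\gamma<1/8$, both $R$ and
\[
2i\rho\,e^{2it\rho}Z=\partial_t(e^{2it\rho}Z)-e^{2it\rho}\partial_tZ
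\]
are acceptable. Next, $P=KK''+\Gamma K''$ and $\wh K=F/2$ give the identity
\[
\frac i{t\rho}\wh P_\theta(t,\rho)=\frac1{4i(2\pi)^{1/2}t}\int_\R\frac{(\rho-\sigma)^2}\rho F_\theta(t,\rho-\sigma)F_\theta(t,\sigma)\dd\sigma-i\rho\frac{\Gamma_\theta}{2t}F_\theta .
\]
Therefore \eqref{sys} holds provided that
\begin{equation}\label{last}
\frac{i}{2t}\big[\Gamma_\theta\,\zeta\rho F_\theta+(2tC_\theta-\Gamma_\theta)\,\rho F_\theta\big]
\end{equation}
is acceptable. By \eqref{duh} and \eqref{glob}, $|\partial_tF|_{N_1}\la\e^2$. So $|F|_{N_1}\la\e t$ and $\|\zeta\rho F\|_X\la\e t^{-3/4}$. Also $\rho^2F=-2\wh{K''}$, so $\|\rho F\|_X\la\e$ by \eqref{Kb}. By \eqref{P1} and Lemma \ref{lemC}, the $X$ norm of \eqref{last} is $\la\e^2t^{-9/8}$. This proves Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}: Asymptotics near the Light Cone}\label{sec2}

This section uses only Lemmas \ref{lemExt} and \ref{lemW}. We work in the variables $(s,q,\theta)$, with $t=e^s\geq1$, so that $\partial_s=tL$ and $\partial_q=\partial_r$. Let $m=N-3$. Let $\E$ be the class of functions $G$ on $[0,\infty)\times\R\times\Sp$ whose $(q,\theta)$ derivatives up to order $m$ are continuous and satisfy
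\[
|G|_m\la\e/\lambda,\qquad\lambda=3+e^s+|q| .
\]
Considering $|q|\le e^s$ and $|q|\geq e^s$ separately, we see that
\begin{equation}\label{prim}
G\in\E\quad\Longrightarrow\quad\Big|\int_0^qG(s,y,\theta)\dd y\Big|_m\la\frac{\e\jb q}\lambda .
\end{equation}

\subsection{An approximate solution}
Let $\chi=\varphi(4q/t)$, which is supported in $|q|\le t/2$, and set
\[
U=\tfrac12\chi w,\qquad V=\tfrac14\chi\,(w_r-w_t),\qquad T=\partial_s+U\partial_q .
\]

\begin{lemma}\label{lemU}
The functions $U_q-V$ and $TV$ belong to $\E$, and
\begin{equation}\label{Ub}
|U|_{m+1}+|U_s|_{m+1}+\jb q|U_q|_{m+1}\lesssim\e e^{C\e s}.
\end{equation}
\end{lemma}

\begin{proof}
On the support of $\chi$ we have $\lambda\approx r\approx t$. The functions $\chi_s$ and $t\chi_q$ are bounded with all their $q$ derivatives, and are supported where $|q|\approx t$. So \eqref{wb} gives \eqref{Ub}, and shows that $U_q-V=\frac12\chi_qw+\frac14\chi Lw\in\E$.

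Next, $w_r-w_t=2w_r-Lw$ and $\partial_s(w_r-w_t)=t(w_{rr}-w_{tt})$. So \eqref{weq} gives
\[
4TV=(T\chi)(2w_r-Lw)+\chi\Big[\Big(\chi-\frac tr\Big)ww_{rr}-\frac tr(1+u)\Delta_\theta u-U\partial_rLw\Big].
\]
The first term is supported where $|q|\approx t$. In the second, $|\chi-t/r|_m\lesssim\jb q/t$ on the support of $\chi$. Hence every term is in $\E$, by \eqref{glob} and \eqref{wb}.
\end{proof}

\subsection{Integration from infinity}

\begin{lemma}\label{lemT}
For every $G\in\E$ there is a function $IG\in\E$ with $T(IG)=G$.
\end{lemma}

\begin{proof}
Let $z(\sigma)=z(\sigma;s,q,\theta)$ solve $\partial_\sigma z=U(\sigma,z,\theta)$ with $z(s)=q$. By \eqref{Ub} it exists for all $\sigma\geq0$. For $\sigma\ge s$ we have $|z(\sigma)-q|\lesssim\e e^\sigma$, so $e^\sigma+|z(\sigma)|\approx e^\sigma+|q|$.

Integrating $|TV|\lesssim\e e^{-s/2}$ along these curves from $s=0$ gives $|V|\lesssim\e$. Hence $|U_q|\lesssim\e$, with no growth in time. If $D$ is a product of $j$ of the fields $\partial_q,\Omega$, with $1\le j\le m$, then
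\[
\partial_\sigma Dz=U_q(\sigma,z,\theta)\,Dz+\cdots .
\]
Each omitted term is a derivative of $U$ of order at most $j$, times a product of derivatives of $z$ of orders between $1$ and $j-1$. By \eqref{Ub}, Gr\"onwall's inequality and induction on $j$, we get $|Dz|\lesssim e^{C\e\sigma}$ for $\sigma\geq s$.

Now set
\[
IG(s,q,\theta)=-\int_s^\infty G(\sigma,z(\sigma),\theta)\dd\sigma .
\]
By the chain rule, the integrand and its $(q,\theta)$ derivatives up to order $m$ are $\lesssim\e\lambda_\sigma^{-1+C\e}(\log\lambda_\sigma)^C$, where $\lambda_\sigma=3+e^\sigma+|q|$. Splitting the integral at $\sigma=\log\lambda$ shows that $IG\in\E$. Differentiating along a curve $z$ gives $T(IG)=G$.
\end{proof}

\subsection{The exact solution}
Define
\[
A=V-I(TV),\qquad b=I(A-U_q),\qquad \Psi(s,q,\theta)=\int_0^qe^{b(s,y,\theta)}\dd y .
\]
By Lemmas \ref{lemU} and \ref{lemT}, the functions $A-U_q$ and $b$ belong to $\E$, and
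\begin{equation}\label{Ab}
TA=0,\qquad Tb=A-U_q .
\end{equation}
Since $|b|\lesssim\e$, the map $q\mapsto\Psi$ is a diffeomorphism of $\R$ which fixes $0$ and has $\Psi_q\approx1$. From now on we suppress $\theta$. Define $\wt U$ by
\[
\wt U(s,\Psi(s,q))=T\Psi(s,q).
\]
Differentiating in $q$ and using \eqref{Ab} gives $\wt U_q(s,\Psi)\,e^b=Te^b+U_qe^b=Ae^b$. Thus
\begin{equation}\label{Ut}
\wt U_q(s,\Psi)=A,\qquad\text{and}\qquad\wt U(s,0)=(Ue^b)(s,0),
\end{equation}
where the second identity is the definition at $q=0$. In particular $\wt U_q$ and $\wt U$ are $C^1$. Apply $T$ to the first identity. As $TA=0$ and $T\Psi=\wt U(s,\Psi)$, we get
\[
\big(\partial_s\wt U_q+\wt U\,\wt U_{qq}\big)(s,\Psi)=0 .
\]
So $\wt U$ solves \eqref{asym}.

\subsection{Conclusion}
Since $e^b-1\in\E$, \eqref{prim} gives $|\Psi-q|_m\la\e\jb q/\lambda$. Let $\Phi(s,\cdot)$ be the inverse of $\Psi(s,\cdot)$, and let $\Phi_\tau=q+\tau(\Phi-q)$ for $0\le\tau\le1$. Then $|\Phi_\tau|\approx|q|$. Differentiating $\Psi(s,\Phi)=q$ and dividing by $\Psi_q\approx1$ shows inductively that the $(q,\theta)$ derivatives of $\Phi$ of orders $1,\dots,m$ are $\la1$. Therefore composition with $\Phi_\tau$ preserves $\la$ bounds on $|\cdot|_m$ by powers of $\jb q$ and $\lambda$.

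In particular, $\Phi-q=\Phi-\Psi(s,\Phi)$ satisfies $|\Phi-q|_m\la\e\jb q/\lambda$. By \eqref{Ut} and \eqref{Ub} it follows that
\begin{equation}\label{diff}
\wt U_q-U_q=(A-U_q)(s,\Phi)+(\Phi-q)\int_0^1U_{qq}(s,\Phi_\tau)\dd\tau\ \in\ \E .
\end{equation}
Every $G\in\E$ has $|G|_m\lesssim\e\jb q^{-3/4}$. So \eqref{diff} and \eqref{Ub} prove \eqref{th2a}.

Let $Y=U-\wt U$, so that $Y_q\in\E$. By \eqref{Ut}, $Y(s,0)=(U(1-e^b))(s,0)$. Hence \eqref{prim} gives $|Y|_m\la\e\jb q/\lambda$. In particular $|\wt U|_m\la\e$ and $|\wt U_{qq}|_{m-1}\la\e/\jb q$. By \eqref{Ut} and \eqref{asym},
\[
\wt U_s(s,q)=\partial_s(Ue^b)(s,0)-\int_0^q(\wt U\wt U_{qq})(s,y)\dd y,
\]
and $b_s=A-U_q-Ub_q$ by \eqref{Ab}. So $|\wt U_s|_{m-1}\la\e$, and hence $|Y_s|_{m-1}\la\e$.

Finally, for $|q|\le t/4$ we have $\chi=1$ and $\lambda\approx r\approx t$. There $u-\wt u=2Y/r$, and
\[
\partial_t(u-\wt u)=\frac2r\Big(\frac{Y_s}t-Y_q\Big),\qquad
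\nabla(u-\wt u)=\frac2r\Big(\theta\,Y_q+\frac{\nabla_\theta Y-\theta\,Y}r\Big),
\]
where $\nabla_\theta$ is the gradient on $\Sp$. Therefore $|u-\wt u|_{m}\la\e\jb qt^{-2}$ and $|\partial(u-\wt u)|_{m-1}\la\e t^{-2}$. This gives \eqref{th2b} and proves Theorem \ref{th2}. \qed

\end{document}
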